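\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bA}{\mathbb A}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
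\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ran}{Ran}

\title[3D FSI with geometrically exact shells]{Weak Solutions for a Three-Dimensional Viscous Fluid Interacting with a Geometrically Exact Viscoelastic Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 3D incompressible Navier--Stokes equations in a domain bounded by a thin viscoelastic wall that moves in all three directions. The wall may be a nonlinear membrane, a Koiter or von K\'arm\'an plate, or a geometrically exact Cosserat shell with frame-indifferent elasticity and viscosity. No higher-order regularization is added, and the elastic energy need not control even the continuity of the displacement.

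We prove three results. First, the fluid traction and the Lipschitz norm of the wall velocity are integrable in time, with a bound that involves the fluid only through its energy and dissipation. Second, a weak solution exists for every finite-energy initial fluid velocity, and it continues, whatever singularities the fluid may develop, until the shape of the wall degenerates. Third, near a stable equilibrium of the wall, solutions with small fluid energy are global. The proofs rest on endpoint maximal regularity for the Stokes system, applied one derivative below the critical scale of the Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

We consider a fluid-structure interaction (FSI) problem in which an incompressible viscous fluid fills a three-dimensional periodic layer under a thin viscoelastic wall. The fluid adheres to the wall and drives it, so the fluid domain is one of the unknowns. Our aim is to construct solutions of Leray's type when the wall obeys the nonlinear equations of shell theory, with no restriction on the direction of its displacement.

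Most of the theory of weak solutions concerns walls that move in one prescribed direction. We refer to \cite{CDEG,G08,MC13,LR14,MS22} and, for recent work on weak and strong solutions in that setting, to \cite{BKLM,BMSS}. Such a wall is a graph, and it bounds a domain as soon as its displacement is continuous and not too large. When tangential displacement is allowed, one needs a Lipschitz bound merely to know that the wall does not fold over at once. The energy does not supply this bound.

The existing results deal with this in one of three ways. The first is to work with smooth solutions for a short time, as in \cite{CS10}. The second is to assume the bound. \v Cani\'c, Gali\'c and Muha \cite{CGM20} obtained weak solutions for a Koiter shell with a mesh of rods, provided that the approximate displacements remain uniformly Lipschitz. The third is to give the structure an energy of higher order. Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BKS} treat bulk solids with a second-gradient energy that controls the $C^1$ norm, and Kampschulte, Schwarzacher and Sperone \cite{KSS23} treat a beam in a planar fluid, where the $H^2$ energy does the same.

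The closest work, and our starting point, is that of \v Cani\'c, Muha and Tawri \cite{CMT}. They proved short-time existence in 3D for the linear equation
\begin{equation}\label{cmt}
\partial_t^2\eta+\Delta^2\eta+\gamma(-\Delta)^{1+s}\partial_t\eta=F,\qquad \gamma>0,\quad 0<s\le1,
\end{equation}
by showing that $\eta$ has a hidden regularity $H^{2+\delta}$. Here the bi-Laplacian acts on all three components of $\eta$, and the damping has order larger than two. In shell theory, however, in-plane elasticity and in-plane viscosity are both of second order; see \cite{Ant05} and, for arterial walls, \cite{BCGTQ}. As far as we know, there has been no unconditional existence theorem for weak solutions with such a wall and three-dimensional displacement, even for linear models.

We prove such a theorem for a general class of quasilinear walls with second-order viscosity. The class contains the geometrically exact Cosserat shell, with an arbitrary smooth stored energy and a frame-indifferent viscosity. It also contains nonlinear membranes, Koiter and von K\'arm\'an plates, and the endpoint $s=0$ of \eqref{cmt}. Our results are:
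\begin{enumerate}
\item a hidden regularity estimate that puts the wall velocity in $L^1_tC^1$ (Theorem~\ref{thm:reg});
\item existence of a weak solution for any $L^2$ initial fluid velocity and any embedded initial wall of critical regularity, with a continuation criterion that involves only the shape of the wall (Theorem~\ref{thm:exist});
\item global existence near a stable equilibrium, where the fluid is assumed small in $L^2$ only (Theorem~\ref{thm:global}).
\end{enumerate}

The mechanism differs from that of \cite{CMT}. The energy places the viscous traction in $L^2_tH^{-1/2}$. In \cite{CMT} this is absorbed by the fourth-order term. A second-order wall under such a load would have its velocity in $L^2_tH^{3/2}$, half a derivative short of Lipschitz. We recover the missing half derivative from the fluid equation. Foia\c s, Guillop\'e and Temam \cite{FGT} showed that Leray solutions belong to $L^1_tL^\infty_x$, and we use a maximal regularity form of this fact. By the energy inequality alone, the convective term lies in $L^1_tB^{-1/5}_{5/3,1}$. The endpoint Stokes estimate of Danchin and Mucha \cite{DM15} then puts the stress in $L^1_tB^{4/5}_{5/3,1}$, and hence the traction in $L^1_tB^0_{2,1}$. The viscosity of the wall gains two derivatives, which gives a velocity in $L^1_tB^2_{2,1}\subset L^1_tC^1$. This is just the regularity of the moving boundary that the Stokes estimate needs, so the argument closes, with nothing to spare.

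Two further points arise. The pressure and the acceleration of the wall determine each other instantaneously (the added-mass effect \cite{CGN}), so their coupling cannot be absorbed by shortening the time interval. We handle it by a compactness argument based on a Robin problem. Also, since the estimates are critical, a short time interval does not by itself give smallness. We obtain smallness by showing that the approximate solutions cannot dissipate a fixed amount of energy in a vanishing time.

The perturbative use of critical Besov norms follows \cite{DM12}, and the dyadic estimate for the wall adapts \cite{Dan07}. Related localization arguments for the Stokes system in rough or prescribed moving domains appear in \cite{Bre,BG}.

We do not treat purely elastic walls, the nonlinear Kirchhoff--Love constraint, or continuation through self-contact.

\section{Problem setup}

Let $\Gamma=\T^2=\R^2/\mathbb Z^2$. The state of the wall is a map $\zeta=(\eta,d):\Gamma\to\R^3\times\R^{m-3}$, $m\ge3$. Here $\eta$ is the displacement, and $d$ collects any further unknowns, such as a director. We write
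\[
X(y)=(y,1)+\eta(y),\qquad N=\partial_1X\times\partial_2X,\qquad v=\partial_t\eta .
\]
If $X$ is a $C^1$ embedding of $\Gamma$ in $\T^2\times(0,\infty)$, then $X(\Gamma)$ and the rigid bottom $\{x_3=0\}$ enclose a domain $\Omega_\eta$, and $N$ points out of it. We put $\Omega(t)=\Omega_{\eta(t)}$.

\medskip
\noindent\textbf{The fluid subproblem.} The velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u=\dv\sigma,\quad \dv u=0\quad\text{in }\Omega(t),\qquad u=0\quad\text{on }\{x_3=0\},
\end{equation}
where $\sigma=2\nu Du-pI$, $Du=\sym\nabla u$ and $\nu>0$.

\medskip
\noindent\textbf{The structure subproblem.} Let $\cG\zeta=(\zeta,\nabla\zeta)$, with adjoint $\cG^*(S_0,S_1)=S_0-\dv S_1$. The wall equation is
\begin{equation}\label{wall}
\partial_t^2\zeta+\beta\Delta^2\zeta+\cG^*\big(S+\bV\,\cG\partial_t\zeta\big)=(F,0),\qquad
S=\partial W(y,\cG\zeta),\quad \bV=\bV(y,\cG\zeta),
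\end{equation}
where $\partial W$ is the gradient of $W$ in its second argument. We assume the following.
\begin{itemize}
\item The stored energy $W$ and the viscosity $\bV$ are smooth on an open set $\cU\subset\Gamma\times\R^m\times\R^{m\times2}$.
\item $\bV$ is symmetric and nonnegative. Its block $\bA$ acting on gradients satisfies the Legendre--Hadamard condition $\bA(a\otimes k)\cdot(a\otimes k)>0$ for $a\ne0$, $k\ne0$.
\item $\beta$ is a constant symmetric nonnegative matrix, possibly zero.
\end{itemize}
No convexity or growth condition is placed on $W$.

\medskip
\noindent\textbf{The fluid-structure coupling.} Velocities and forces match on the moving wall:
\begin{equation}\label{coupling}
u\circ X=v,\qquad F=-(\sigma\circ X)N\qquad\text{on }\Gamma .
\end{equation}

\medskip
\noindent\textbf{Examples.} We describe $\bV$ by the quadratic form $\bV\cG\dot\zeta\cdot\cG\dot\zeta$, where a dot denotes $\partial_t$.

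(a) \emph{Geometrically exact Cosserat shells} \cite{GNW,Ant05}. Take $m=6$ and $\beta=0$. Let $\mathsf F=(\partial_1X|\partial_2X|d)$ and $\cU=\{\det\mathsf F>0\}$. The strains are $\mathsf C=\mathsf F^T\mathsf F$ and $\mathsf K=\mathsf F^T\nabla d$. Let $W=\widehat W(y,\mathsf C,\mathsf K)$ be any smooth function, and take the viscosity $\gamma_1|\dot{\mathsf C}|^2+\gamma_2|\dot{\mathsf K}|^2$ with $\gamma_i>0$. Both are invariant under superposed rigid motions. To check ellipticity, insert $\nabla\dot X=a\otimes k$, $\nabla\dot d=c\otimes k$ and $\dot d=0$. Then $\dot{\mathsf C}=0$ forces $\mathsf F^Ta=0$, and next $\dot{\mathsf K}=0$ forces $\mathsf F^Tc=0$.

(b) \emph{Membranes.} Take $m=3$, $\beta=0$, any smooth function $W$ of the metric $\nabla X^T\nabla X$, and the viscosity $\gamma|\nabla\dot\eta|^2$.

(c) \emph{Koiter and von K\'arm\'an plates.} Take $\eta=(\eta',\eta_3)$, $\beta=\operatorname{diag}(0,0,\beta_3)$ with $\beta_3>0$, and the viscosity $\gamma_1|\sym\nabla\dot\eta'|^2+\gamma_2|\nabla\dot\eta_3|^2$. Let $W$ be the plane-stress energy of $\sym\nabla\eta'$, or of $\sym\nabla\eta'+\frac12\nabla\eta_3\otimes\nabla\eta_3$.

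(d) Equation \eqref{cmt} with $s=0$ is the case $\beta=I$, $W=0$, with viscosity $\gamma|\nabla\dot\eta|^2$.

\subsection{Energy of the coupled problem}
The energy and the dissipation are
\[
E=\frac12\int_{\Omega(t)}|u|^2+\int_\Gamma\Big(\frac12|\dot\zeta|^2+\frac12\beta\Delta\zeta\cdot\Delta\zeta+W\Big),\qquad
\cD=2\nu\int_{\Omega(t)}|Du|^2+\int_\Gamma\bV\cG\dot\zeta\cdot\cG\dot\zeta .
\]
For smooth solutions, multiplying \eqref{NS} by $u$ and \eqref{wall} by $\dot\zeta$ gives $E'+\cD=0$. We shall require
\begin{equation}\label{energy}
E(t)+\int_0^t\cD\le E(0)\qquad\text{for all }t .
\end{equation}

\subsection{Weak formulation on moving domains}
On the wall we use the spaces $\cB^k$, and on a bounded three-dimensional Lipschitz domain $G$ the spaces $\cF^k$, defined by restriction:
\[
\cB^k=B^k_{2,1}(\Gamma),\qquad \cF^k=B^{k-1/5}_{5/3,1}(G),\qquad k=0,1,2 .
\]
Note that $H^{k+\ep}(\Gamma)\subset\cB^k\subset H^k(\Gamma)$. We use these standard facts; see \cite[Ch.~2]{BCD}, \cite[Ch.~2]{DM15} and \cite{Tri}.
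\begin{enumerate}
\item[(F1)] $\cB^1$ and $B^{3/2}_{2,1}(G)$ are algebras of continuous functions, on which smooth functions act as locally Lipschitz maps. The first multiplies $\cB^0$ and $H^{\pm1/2}(\Gamma)$. The second multiplies $\cF^0$, $\cF^1$, $H^{1/2}$ and $H^1$. (For $\cF^0$ and $\cF^1$, use Bony's decomposition. Estimate the paraproduct with the multiplier at high frequency in $L^2\times L^{10}$, and the remainder in $L^{5/2}\times L^{5/3}$.)
\item[(F2)] Since $-\frac15\in(-\frac25,\frac35)$, extension by zero is bounded on $\cF^0$, and $C_c^\infty(G)$ is dense in it. Moreover $\cF^0\subset(H^{1/2})^*$ and $H^2\subset\cF^2\subset L^\infty$. The embeddings $H^1\subset\cF^1\subset L^2\subset\cF^0\subset(H^1)^*$ are compact.
\item[(F3)] $\cF^1$ and $H^{1/2}$ are invariant under bi-Lipschitz maps, and $\|f\|_{\cF^{k+1}}\approx\|f\|_{\cF^k}+\|\nabla f\|_{\cF^k}$. The trace on a smooth torus in $\partial G$ maps $\cF^1$ into $B^{1/5}_{5/3,1}(\Gamma)\subset\cB^0$.
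\item[(F4)] Closed balls of these spaces are closed under convergence in distributions.
\end{enumerate}
The following product estimate explains the choice of $\cF^0$:
\begin{equation}\label{product}
\|fg\|_{\cF^0}\le C\|f\|_{H^1}\|g\|_{L^2}.
\end{equation}
Indeed, $H^1$ embeds in the Lorentz space $L^{6,2}$, so $fg\in L^{3/2,1}$. Bernstein's inequality gives $L^r\subset B^{9/5-3/r}_{5/3,\infty}$ for $1<r\le5/3$. Real interpolation between values of $r$ on either side of $3/2$ yields $L^{3/2,1}\subset\cF^0$.

The set $\cA$ of \emph{admissible states} consists of those $\zeta\in\cB^2$ for which $X$ is an embedding in $\T^2\times(0,\infty)$ and $(y,\cG\zeta(y))\in\cU$ for all $y$. It is open in $\cB^2$. The \emph{initial data} are $\zeta_0\in\cA$, $\zeta_1=(v_0,d_1)\in\cB^0$ and $u_0\in L^2(\Omega_{\eta_0})$, subject to the compatibility condition
\begin{equation}\label{compat}
\int_{\Omega_{\eta_0}}u_0\cdot\nabla\phi=\int_\Gamma(v_0\cdot N_0)\,\phi\circ X_0\qquad\text{for all smooth }\phi .
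\end{equation}

\begin{defn}\label{def}
A triple $(u,p,\zeta)$ is a \emph{weak solution} on $[0,T]$ if:
\begin{enumerate}
\item $\zeta\in C([0,T];\cA)$ and $\dot\zeta\in L^1(0,T;\cB^2)\cap W^{1,1}(0,T;\cB^0)$;
\item $u\in L^\infty_tL^2(\Omega(t))\cap L^2_tH^1(\Omega(t))$, the function $u(t)1_{\Omega(t)}$ is weakly continuous in $L^2$, and $\nabla u,\,p\in L^1_t\cF^1(\Omega(t))$;
\item \eqref{NS} and \eqref{wall} hold in distributions, the boundary and coupling conditions hold in the sense of traces, and $(u,\zeta,\dot\zeta)(0)=(u_0,\zeta_0,\zeta_1)$;
\item the energy inequality \eqref{energy} holds.
\end{enumerate}
A weak solution on $[0,T)$ is one on each $[0,T']$, $T'<T$. It is \emph{maximal} if it has no proper extension.
\end{defn}

\begin{remark}
This notion implies the usual pressure-free formulation, as used in \cite{CMT}. Let $\varphi$ be smooth, solenoidal and zero near the bottom and near $t=T$. Let $\Psi=(\varphi\circ X,\psi)$ with $\psi$ smooth and zero near $t=T$. Testing with $(\varphi,\Psi)$ removes both $p$ and $F$:
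\begin{multline*}
\int_0^T\!\!\int_{\Omega(t)}\big(2\nu Du:D\varphi-u\cdot\partial_t\varphi-u\otimes u:\nabla\varphi\big)\\
+\int_0^T\!\!\int_\Gamma\big(\beta\Delta\zeta\cdot\Delta\Psi-\dot\zeta\cdot\dot\Psi+(S+\bV\cG\dot\zeta)\cdot\cG\Psi\big)
=\int_{\Omega_{\eta_0}}u_0\cdot\varphi(0)+\int_\Gamma\zeta_1\cdot\Psi(0).
\end{multline*}
\end{remark}

\subsection{ALE formulation on a fixed domain}\label{sec:ale}
Fix $\bar\zeta\in\cA$, with wall $\bar X$ and normal $\bar N$. Choose a trigonometric polynomial $\xi:\Gamma\to\R^3$ with $\xi\cdot\bar N>0$. Choose $\ell>0$ so small that $(y,\tau)\mapsto\bar X(y)-\tau\xi(y)$ embeds $\Gamma\times[0,\ell]$ in $\{x_3>0\}$. Let
\[
\cK=\{\zeta:\|\zeta-\bar\zeta\|_{\cB^2}\le\delta\}\subset\cA,
\]
where $\delta>0$ is small, and pick a smooth $\zeta_*\in\cK$, with wall $X_*$ and domain $\Omega_*$.

The order of these choices matters. Constants $C,c$ may depend on $\bar\zeta$ and on the coefficients of the system, but not on $\delta$ or $\zeta_*$. Constants $C_*$, $C_\ep$ may depend on these too. We shall only ever require $C\delta$ to be small, so $\delta$ and $\zeta_*$ can be fixed in terms of $\bar\zeta$.

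The map $\Theta(y,\tau)=X_*(y)-\tau\xi(y)$ is a smooth parametrization of a collar of the wall in $\overline{\Omega_*}$, with $|\nabla\Theta|+|(\nabla\Theta)^{-1}|\le C$. We identify the wall of $\Omega_*$ with $\Gamma$. Fix $\chi\in C_c^\infty([0,\ell))$ with $\chi(0)=1$, and let $\cE f=\chi(\tau)e^{-\tau\sqrt{-\Delta}}f$. This extension gains half a derivative in the $L^2$-based Sobolev and Besov scales. For $\zeta\in\cK$ define the arbitrary Lagrangian--Eulerian (ALE) map $A$ by
\[
A\circ\Theta=\Theta+\cE(X-X_*)\ \text{ on the collar},\qquad A=\mathrm{id}\ \text{ elsewhere}.
\]
Then
\begin{equation}\label{small}
\|\nabla\cE(X-X_*)\|_{B^{3/2}_{2,1}(\Gamma\times(0,\ell))}\le C\delta .
\end{equation}
So $A$ is an orientation-preserving local diffeomorphism, and it is injective on $\partial\Omega_*$. By degree theory it is a $C^1$ diffeomorphism of $\overline{\Omega_*}$ onto $\overline{\Omega_\eta}$. Put
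\[
J=\det\nabla A,\quad M=J(\nabla A)^{-1},\quad a=J^{-1}MM^T,\quad \bw=\partial_tA,\quad \bu=u\circ A,\quad\pi=p\circ A .
\]
The Piola identity says that $\dv(Mz)=M_{ki}\partial_kz_i$ for every field $z$. Also $\partial_tJ=\dv(M\bw)$.

We write the transformed system together with its approximations. Let $P_n$ be the orthogonal projection onto trigonometric polynomials of degree at most $n$. Let $\Pi_n$ be the projection onto the first $n$ Dirichlet eigenfunctions of the Laplacian on $\Omega_*$. Let $P_\infty=\Pi_\infty=I$. The \emph{system of level $n$} is
\begin{gather}
J\partial_t\bu-\nu\dv(a\nabla\bu)+M^T\nabla\pi=\bff,\quad \dv(M\bu)=0\ \text{ in }\Omega_*,\qquad\bu=\bw\ \text{ on }\partial\Omega_*,\label{ale1}\\
\ddot\zeta+\beta\Delta^2\zeta+P_n\cG^*(S+\bV\cG\dot\zeta)=P_n(F,0),\qquad\zeta=P_n\zeta,\label{ale2}
\end{gather}
where $F$ is given by \eqref{coupling} and
\[
\bff=(\nabla\bu)M(\bw-\bb)-\tfrac12\dv(M\bb)\,\bu,\qquad \bb=\bw+\Pi_n(\bu-\bw).
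\]
For $n=\infty$ we have $\bb=\bu$, and this is \eqref{NS}--\eqref{coupling}. We measure solutions by
\begin{align*}
\cX&=\|\partial_t\bu\|_{\cF^0}+\|\bu\|_{\cF^2}+\|\pi\|_{\cF^1},&
\cY&=\|\ddot\zeta\|_{\cB^0}+\|\dot\zeta\|_{\cB^2},\\
\cQ&=\|\bu\|_{H^1}^2+\|\dot\zeta\|_{H^1}^2,&
e&=\sup_{I}\big(\|\bu\|_{L^2}+\|\dot\zeta\|_{L^2}\big).
\end{align*}
Here $I=[t_1,t_2]$ always denotes an interval of length at most $1$. A \emph{solution of level $n$ on $I$} is a solution of \eqref{ale1}--\eqref{ale2} with $\zeta(I)\subset\cK$, $e<\infty$ and $\cX+\cY+\cQ\in L^1(I)$.

The projection $\Pi_n$ is a contraction on $L^2$ and on $H^1_0$. So \eqref{product}, (F1) and (F3) give
\begin{equation}\label{fF}
\|\bff\|_{\cF^0}\le C_*\cQ,\qquad \|\bff\|_{L^1}\le C_*e\cQ^{1/2},\qquad \|F\|_{\cB^0}\le C_*\cX .
\end{equation}
Every weak solution with $\zeta(I)\subset\cK$ is a solution of level $\infty$ on $I$. The bounds on $\bu$ and $\pi$ follow from (F1) and (F3), and the bound on $\partial_t\bu$ then follows from \eqref{ale1}. Conversely, a solution of level $\infty$ has properties (1)--(3) of Definition~\ref{def}.

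The constraint in \eqref{ale1} will be used in the form
\begin{equation}\label{flux}
\int_{\Omega_*}M\bu\cdot\nabla\phi=\int_\Gamma(v\cdot N)\phi\,dy\qquad\text{for }\phi\in C^\infty(\overline{\Omega_*}).
\end{equation}

Finally, let $\bA_*=\bA(y,\cG\zeta_*)$. By (F1) and G\aa rding's inequality,
\begin{equation}\label{garding}
\|\bA-\bA_*\|_{\cB^1}\le C\delta\ \text{ on }\cK,\qquad
\int_\Gamma\bA_*\nabla V\cdot\nabla V\ge c\|\nabla V\|_{L^2}^2-C_*\|V\|_{L^2}^2 .
\end{equation}
Together with Korn's inequality for $(\bu-\bw)\circ A^{-1}\in H^1_0(\Omega(t))$, this gives
\begin{equation}\label{korn}
\cQ\le C_*(\cD+e^2).
\end{equation}

\subsection{Main results}

\begin{thm}[Hidden regularity]\label{thm:reg}
For each $\bar\zeta\in\cA$ there are $\delta,C_*>0$ with the following property. If a weak solution satisfies $\|\zeta(t)-\bar\zeta\|_{\cB^2}\le\delta$ on $I=[t_1,t_2]$, $|I|\le1$, then
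\[
\int_I\Big(\|\dot\zeta\|_{\cB^2}+\|\ddot\zeta\|_{\cB^0}+\|\nabla u\|_{\cF^1(\Omega(t))}+\|p\|_{\cF^1(\Omega(t))}\Big)
\le C_*\Big(1+\|\dot\zeta(t_1)\|_{\cB^0}+e^2+\int_I\cD\Big).
\]
The same bound holds for $\int_I\big(\|\nabla\partial_t\eta\|_{L^\infty}+\|u\|_{L^\infty}+\|F\|_{\cB^0}\big)$.
\end{thm}

\begin{thm}[Existence]\label{thm:exist}
Let $\zeta_0\in\cA$, $\zeta_1\in\cB^0$ and $u_0\in L^2(\Omega_{\eta_0})$ satisfy \eqref{compat}. Then there is a maximal weak solution, defined on an interval $[0,T^*)$ with $T^*>0$. For any maximal weak solution, either $T^*=\infty$, or $\zeta(t)$ does not converge in $\cB^2$ to an admissible state as $t\uparrow T^*$.
\end{thm}

Thus a solution can end only if the wall touches itself or the bottom, ceases to be immersed, leaves the range $\cU$ of its constitutive law, or fails to converge in $\cB^2$. Nothing is required of the fluid, or of the velocity of the wall.

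For the last theorem, suppose that $W$ and $\bV$ depend only on $(\nabla\eta,d,\nabla d)$. Call a constant admissible state $\zeta_e=(0,d_e)$ a \emph{stable equilibrium} if $\partial_dW(\cG\zeta_e)=0$ and
\begin{equation}\label{stable}
\int_\Gamma\Big(\beta\Delta\Psi\cdot\Delta\Psi+\partial^2W(\cG\zeta_e)\cG\Psi\cdot\cG\Psi\Big)\ge c\|\Psi\|_{H^1}^2
\end{equation}
for all smooth $\Psi$ whose first three components have mean zero.

\begin{thm}[Global existence]\label{thm:global}
Let $\zeta_e$ be a stable equilibrium. If
\[
\ep_0=\|u_0\|_{L^2}+\|\zeta_0-\zeta_e\|_{\cB^2}+\|\zeta_1\|_{\cB^0}
\]
is sufficiently small, then every maximal weak solution has $T^*=\infty$.
\end{thm}

\begin{remark}
Condition \eqref{stable} holds for the flat state in examples (c) and (d), and for the Hookean membrane $W=\frac12|\nabla X|^2$. In example (a) it holds with $d_e=e_3$ if $\widehat W(I,0)=0$ and $\widehat W\ge c(|\mathsf C-I|^2+|\mathsf K|^2)$ near $(I,0)$. Indeed, for $\Psi=(\psi,\mathsf d)$ the linearized strains control $\sym\nabla\psi'$, $\nabla\psi_3+\mathsf d'$, $\mathsf d_3$ and $\nabla\mathsf d$. The mean of the second is the mean of $\mathsf d'$, and Korn's inequality does the rest.

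The $L^2$ norm is supercritical for the Navier--Stokes equations, so the solutions in Theorem~\ref{thm:global} are not known to be smooth. Some condition beyond $\zeta_1\in L^2$ is natural. Already for $\ddot\eta=\Delta\dot\eta$, a general initial velocity in $L^2$ produces a displacement that is not Lipschitz.
\end{remark}

\section{Regularity results}

In this section $(\bu,\pi,\zeta)$ is a solution of level $n\le\infty$ on $I$, and no constant depends on $n$. We estimate the fluid and the wall separately, up to the lower-order quantity
\[
\cL=\|\partial_t\bu\|_{(H^1)^*}+\|\bu\|_{H^1}+\|\pi\|_{L^2}+\|\ddot\zeta\|_{H^{-1/2}}+\|\dot\zeta\|_{H^{3/2}},
\]
and then estimate $\cL$. The elastic forces enter through
\[
\cS_0=\|\cG^*S\|_{\cB^0},\qquad \cS_1=\|\cG^*S\|_{H^{-2}}+\|\beta\Delta\zeta\|_{L^2},
\]
both of which are bounded on $\cK$. By the properties of $\cE$ and by \eqref{product},
\begin{equation}\label{w}
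\|\bw\|_{H^2}+\|\partial_t\bw\|_{L^2}\le C_*\cL,\qquad
\|\partial_tM\,\bu\|_{\cF^0}+\|\partial_tM\,\bw\|_{\cF^0}\le C_*\cQ .
\end{equation}

\subsection{The regularity result for the fluid}
We use the following case of the endpoint maximal regularity theorem of Danchin and Mucha \cite[Ch.~4]{DM15}.

\begin{prop}\label{prop:DM}
Let $D\subset\R^3$ be a smooth bounded domain. Let $z\in W^{1,1}(I;\cF^0)\cap L^1(I;\cF^2)$ vanish on $\partial D$, and let $q\in L^1(I;\cF^1)$. Put $f=\partial_tz-\nu\Delta z+\nabla q$ and $g=\dv z$, and suppose that $\frac d{dt}\int_Dg\phi=-\langle R,\nabla\phi\rangle$ for all $\phi\in C^\infty(\overline D)$. Then
\[
\int_I\big(\|\partial_tz\|_{\cF^0}+\|z\|_{\cF^2}+\|\nabla q\|_{\cF^0}\big)\le
C\|z(t_1)\|_{\cF^0}+C\int_I\big(\|f\|_{\cF^0}+\|g\|_{\cF^1}+\|R\|_{\cF^0}\big),
\]
where $C$ depends only on $D$ and $\nu$.
\end{prop}

We need two variants. First, we may allow $\frac d{dt}\int g\phi=-\langle R,\nabla\phi\rangle+\langle k,\phi\rangle$, at the cost of adding $\|k\|_{(H^1)^*}$ on the right. Indeed $\langle k,1\rangle=0$, so solving a Neumann problem converts $k$ into a field in $L^2\subset\cF^0$.

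Second, we may apply the estimate to $z-z_s$ for any time-independent $z_s\in C_c^\infty(D)$. This replaces $\|z(t_1)\|_{\cF^0}$ by $\|z(t_1)-z_s\|_{\cF^0}+|I|\,\|z_s\|_{\cF^2}$. By (F2), the infimum over $z_s$ is at most $\omega(|I|)\|z(t_1)\|_{L^2}$, where $\omega$ is a fixed bounded function with $\omega(0+)=0$.

\begin{lem}\label{lem:fluid}
If $\delta$ is small, then
\[
\int_I\cX\le C_*\Big(\omega(|I|)\,e+\int_I(\cL+\cQ)\Big).
\]
\end{lem}

\begin{proof}
Take a finite partition of unity on $\overline{\Omega_*}$ by smooth functions $\theta$ whose supports have diameter at most $r$.

\emph{Step 1: local coordinates.} Suppose that the support of $\theta$ lies in the collar. Pick a point $(y_0,\tau_0)$ in it, with $\tau_0=0$ if it meets the wall. Let $L=\mathsf Q\nabla\Theta(y_0,\tau_0)$, where the rotation $\mathsf Q$ is chosen so that $L$ preserves the upper half-space. Use $L(y,\tau)$ as coordinates, and rotate physical space by $\mathsf Q$. The system \eqref{ale1} keeps its form, and norms change by factors at most $C_*$.

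Fix once and for all a smooth bounded domain $D$ whose boundary contains a flat disc. For small $r$, after a translation, $\theta$ is supported in $\overline D$. Its support meets $\partial D$ only in that disc, and precisely at the points of the wall. In these coordinates
\[
\nabla A-I=\mathsf Q\big(\nabla\Theta-\nabla\Theta(y_0,\tau_0)\big)L^{-1}+\mathsf Q\,\nabla\cE(X-X_*)\,L^{-1}.
\]
The first term is smooth and vanishes at the base point. After multiplication by a cutoff at scale $r$, its norm in $B^{3/2}_{2,1}$ is at most $C_*r$. The second term is bounded by \eqref{small}. Choose $r$ with $C_*r\le\delta$. By (F1), near the support of $\theta$ the functions $J-1$, $M-I$ and $a-I$ then agree with functions whose norm in $B^{3/2}_{2,1}(D)$ is at most $C\delta$.

If the support of $\theta$ is not contained in the collar, then $A=\mathrm{id}$ on it for small $r$. The bottom is flat, so the same conclusions hold in the original coordinates.

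\emph{Step 2: the localized system.} Let $z=\theta(\bu-\bw)$ and $q=\theta\pi$. Then $z=0$ on $\partial D$, and
\[
\partial_tz-\nu\Delta z+\nabla q=(1-J)\partial_tz+\nu\dv\big((a-I)\nabla z\big)+(I-M^T)\nabla q+f_1,
\]
where, with summation over $k$ and $l$,
\begin{align*}
f_1={}&\theta\big(\bff-J\partial_t\bw+\nu\dv(a\nabla\bw)\big)+\pi M^T\nabla\theta\\
&-\nu\partial_k\big(a_{kl}\,\partial_l\theta\,(\bu-\bw)\big)-\nu a_{kl}\,\partial_k\theta\,\partial_l(\bu-\bw).
\end{align*}
Put $\cX_\theta=\|\partial_tz\|_{\cF^0}+\|z\|_{\cF^2}+\|\nabla q\|_{\cF^0}$. By (F1), the first three terms on the right have $\cF^0$ norm at most $C\delta\cX_\theta$. By \eqref{fF} and \eqref{w}, $\|f_1\|_{\cF^0}\le C_*(\cL+\cQ)$.

Next, by the Piola identity and the constraint,
\[
g=\dv z=(I-M)_{ki}\,\partial_kz_i+M(\bu-\bw)\cdot\nabla\theta-\theta M_{ki}\,\partial_k\bw_i .
\]
Hence $\|g\|_{\cF^1}\le C\delta\cX_\theta+C_*\cL$. Using \eqref{flux} with the test function $\theta\phi$, we also have
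\[
\int_Dg\phi=-\int_D\big((I-M)z-\theta M\bw\big)\cdot\nabla\phi+\int_D\phi\,M\bu\cdot\nabla\theta-\int_\Gamma\theta\phi\,v\cdot N\,dy .
\]
Differentiate in time. The first integral gives a field $R$ with $\|R\|_{\cF^0}\le C\delta\cX_\theta+C_*(\cL+\cQ)$, by \eqref{w}. The other two give a functional $k$ with
\[
\|k\|_{(H^1)^*}\le C_*\big(\|\partial_t(M\bu)\|_{(H^1)^*}+\|\partial_t(v\cdot N)\|_{H^{-1/2}}\big)\le C_*(\cL+\cQ).
\]
Here we used (F1) and $\|v\cdot\partial_tN\|_{H^{-1/2}}\le C\|v\|_{L^4}\|\nabla v\|_{L^2}$.

\emph{Step 3.} Proposition~\ref{prop:DM} and its variants give
\[
\int_I\cX_\theta\le C\delta\int_I\cX_\theta+C_*\omega(|I|)e+C_*\int_I(\cL+\cQ).
\]
The left side is finite and $C$ does not depend on $\zeta_*$, so the first term can be absorbed. Sum over the partition, and add the contributions of $\bw$ and $\|\pi\|_{L^2}$, which are bounded by $C_*\cL$.
\end{proof}

\subsection{The regularity result for the structure}
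Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks on $\Gamma$, so that $\|f\|_{\cB^k}=\sum_j2^{jk}\|\Delta_jf\|_{L^2}$. The state at time $t_1$ enters through
\[
\Phi_I=\sum_j\min(1,4^j|I|)\big(\|\Delta_j\dot\zeta(t_1)\|_{L^2}+4^j\|\Delta_j\zeta(t_1)-\Delta_j\textstyle\int_\Gamma\zeta(t_1)\|_{L^2}\big).
\]
It tends to zero with $|I|$, uniformly for $(\zeta,\dot\zeta)(t_1)$ in compact subsets of $\cB^2\times\cB^0$.

\begin{lem}\label{lem:wall}
If $\delta$ is small, then
\[
\int_I\cY\le C_*\Big(\Phi_I+\int_I(\cX+\cL+\cS_0)\Big).
\]
\end{lem}

\begin{proof}
Let $V=\dot\zeta$, and write \eqref{ale2} as
\begin{equation}\label{frozen}
\dot V+\beta\Delta^2\zeta-P_n\dv(\bA_*\nabla V)=P_nh .
\end{equation}
The term $h$ consists of $(F,0)-\cG^*S+\dv((\bA-\bA_*)\nabla V)$ and of the viscous terms that contain at most one derivative of $V$. By (F1), \eqref{fF} and \eqref{garding},
\begin{equation}\label{h}
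\|h\|_{\cB^0}\le C\delta\|V\|_{\cB^2}+C_*(\cX+\cL+\cS_0).
\end{equation}
Put $V_j=\Delta_jV$ and $Y_j=-\beta^{1/2}\Delta\Delta_j\zeta$. Then
\[
\dot V_j=\beta^{1/2}\Delta Y_j+P_n\dv(\bA_*\nabla V_j)+P_nr_j,\qquad \dot Y_j=-\beta^{1/2}\Delta V_j,
\]
where $r_j=\Delta_jh+\dv([\Delta_j,\bA_*]\nabla V)$. Since $\bA_*$ is smooth, the commutator gains a derivative. Thus, with $\|\cdot\|$ the $L^2$ norm,
\[
\sum_j\|r_j\|\le\|h\|_{\cB^0}+C_*\|V\|_{\cB^1}.
\]

The projection $P_n$ disappears when we pair with $V_j$ or $Y_j$. The field $Y_j$ has mean zero and takes values in $\Ran\beta$, where $\beta$ is positive definite. Hence, by \eqref{garding},
\begin{align*}
\frac12\frac d{dt}\big(\|V_j\|^2+\|Y_j\|^2\big)&\le-c\|\nabla V_j\|^2+C_*\|V_j\|^2+\|r_j\|\,\|V_j\|,\\
\frac d{dt}\int_\Gamma V_j\cdot Y_j&\le-c\|\nabla Y_j\|^2+C\|\nabla V_j\|^2+\|r_j\|\,\|Y_j\| .
\end{align*}
Let $E_j^2=\|V_j\|^2+\|Y_j\|^2+2\kappa\int V_j\cdot Y_j$, with $\kappa>0$ small and independent of $\zeta_*$. Bernstein's inequality gives
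\[
\dot E_j+c4^jE_j\le C\|r_j\|+C_*\|V_j\|,
\]
where the last term also accounts for the mean of $V$. Solving this inequality and summing over $j$, we get
\[
\int_I\sum_j4^jE_j\le C\Phi_I+C\int_I\|h\|_{\cB^0}+C_*\int_I\cL .
\]
The left side controls $\int_I(\|V\|_{\cB^2}+\|\beta\Delta^2\zeta\|_{\cB^0})$, so the first term of \eqref{h} can be absorbed. Finally, \eqref{frozen} bounds $\int_I\|\dot V\|_{\cB^0}$.
\end{proof}

\subsection{The pressure and the added mass}

\begin{lem}\label{lem:mass}
For every $\ep>0$ there are $C_\ep$ and $n_\ep$ such that, for $n_\ep\le n\le\infty$ and almost every $t\in I$,
\[
\cL\le\ep(\cX+\cY)+C_\ep\big((1+e)\cQ^{1/2}+\cS_1\big).
\]
\end{lem}

\begin{proof}
For $\zeta\in\cK$ and $U=(z,\psi,\pi)\in\cF^0\times\cB^0\times\cF^1$ define
\[
\cT_\zeta U=\Big(Jz+M^T\nabla\pi,\quad \psi-\pi N,\quad \phi\mapsto\langle Mz,\nabla\phi\rangle-\int_\Gamma(\psi\cdot N)\phi\Big).
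\]
We measure it in $H^{-4}(\Omega_*)\times H^{-2}(\Gamma)\times H^4(\Omega_*)^*$. Let $\|U\|_s$ be the norm of $\cF^0\times\cB^0\times\cF^1$, and let $\|U\|_w$ be that of $(H^1)^*\times H^{-1/2}\times L^2$. The first space is compactly embedded in the second.

\emph{Step 1: $\cT_\zeta$ is injective.} If $\cT_\zeta U=0$, then $Mz=-a\nabla\pi$ and $\psi=\pi N$. Therefore
\begin{equation}\label{robin}
B(\pi,\phi):=\langle a\nabla\pi,\nabla\phi\rangle+\int_\Gamma|N|^2\pi\phi\,dy=0\qquad\text{for all smooth }\phi .
\end{equation}
By (F1)--(F3), the form $B$ is continuous on $\cF^1\times H^{3/2}$. So \eqref{robin} holds for all $\phi\in H^{3/2}(\Omega_*)$.

Given $g\in L^2(\Omega_*)$, the Lax--Milgram lemma gives $\phi\in H^1$ with $B(\pi',\phi)=\int g\pi'$ for all $\pi'\in H^1$. The function $\phi\circ A^{-1}$ solves a Robin problem for the Laplacian on the Lipschitz domain $\Omega_\eta$. Its Laplacian is in $L^2(\Omega_\eta)$ and its normal derivative is in $L^2(\partial\Omega_\eta)$. Every $H^1$ function with these two properties belongs to $H^{3/2}$, by the theorem of Jerison and Kenig \cite{JK}; see also \cite{Cos}. By (F1) and (F3), $\phi\in H^{3/2}(\Omega_*)$. By density we may now take $\pi'=\pi$, and we find $\int g\pi=0$. Hence $\pi=0$, and then $U=0$.

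\emph{Step 2: a uniform inequality.} We claim that
\begin{equation}\label{ehrling}
\|U\|_w\le\ep\|U\|_s+C_\ep\|\cT_\zeta U\|\qquad\text{for all }\zeta\in\cK .
\end{equation}
Otherwise there are $\zeta_k\in\cK$ and $U_k$ with $\|U_k\|_w=1$, $\|U_k\|_s\le1/\ep$ and $\cT_{\zeta_k}U_k\to0$. By (F4), along a subsequence $\zeta_k\to\zeta\in\cK$ in $H^{7/4}$, and $U_k\to U$ in the norm $\|\cdot\|_w$, with $\|U\|_s<\infty$.

Then $J_k\to J$ and $M_k\to M$ in $H^1(\Omega_*)$, and $N_k\to N$ in $H^{1/2}(\Gamma)$. Also $\nabla\pi_k\to\nabla\pi$ in $(H^1)^*$, and the traces of $\pi_k$ converge in $L^{5/3}(\Gamma)$. So each product passes to the limit, and $\cT_\zeta U=0$. Since $\|U\|_w=1$, this contradicts Step~1.

\emph{Step 3.} Take $U=(\partial_t\bu,\partial_tv,\pi)$. By \eqref{ale1}, the first component of $\cT_\zeta U$ is $\nu\dv(a\nabla\bu)+\bff$. By the time derivative of \eqref{flux}, the third is
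\[
\phi\mapsto-\int_{\Omega_*}\partial_tM\,\bu\cdot\nabla\phi+\int_\Gamma(v\cdot\partial_tN)\phi .
\]
Both are bounded by $C_*(1+e)\cQ^{1/2}$. By \eqref{ale2}, the second component is $-2\nu(Du\circ X)N-(I-P_n)F$ minus the first three components of $\beta\Delta^2\zeta+P_n\cG^*(S+\bV\cG\dot\zeta)$. Its $H^{-2}$ norm is at most
\[
C_*\big(\|\nabla\bu\|_{L^1(\Gamma)}+n^{-2}\cX+\cS_1+\cQ^{1/2}\big).
\]
By interpolation, $\|\nabla\bu\|_{L^1(\Gamma)}\le\ep'\cX+C_{\ep'}\cQ^{1/2}$. Insert these bounds in \eqref{ehrling}, and choose $\ep'$ and $1/n_\ep$ small in terms of $C_\ep$. This bounds $\|U\|_w$ as required.

The remaining parts of $\cL$ are handled by interpolation. The norm $\|\dot\zeta\|_{H^{3/2}}$ lies between $\cY$ and $\cQ^{1/2}$. The norm $\|\ddot d\|_{H^{-1/2}}$ lies between $\cY$ and $\|\ddot d\|_{H^{-2}}\le C_*(\cS_1+\cQ^{1/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
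Fix $\delta$ and $\zeta_*$ so that Lemmas~\ref{lem:fluid} and \ref{lem:wall} hold. Insert the first in the second, and apply Lemma~\ref{lem:mass} with $\ep$ small. For all large $n$, and for $n=\infty$, we obtain
\begin{equation}\label{main}
\int_I(\cX+\cY)\le C_*\Big(\omega(|I|)e+\Phi_I+\int_I\big(\cQ+(1+e)\cQ^{1/2}+\cS_0+\cS_1\big)\Big).
\end{equation}
Now $\cS_0+\cS_1\le C_*$ and $\Phi_I\le C_*(1+\|\dot\zeta(t_1)\|_{\cB^0})$. Theorem~\ref{thm:reg} follows from \eqref{korn}, \eqref{fF} and the embeddings $\cB^1\subset L^\infty$, $\cF^2\subset L^\infty$. \qed

\medskip
For later use we note that Lemmas~\ref{lem:fluid} and \ref{lem:mass} alone give, for $n=\infty$ and every $\ep>0$,
\begin{equation}\label{main2}
\int_I\cX\le\ep\int_I\cY+C_\ep\Big(e+\int_I\big(\cQ+(1+e)\cQ^{1/2}+\cS_1\big)\Big).
\end{equation}

\section{Existence result}

In Sections~\ref{sec:approx}--\ref{sec:limit} we take $\bar\zeta=\zeta_0$ and construct a weak solution on a short interval.

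\subsection{Approximate solutions}\label{sec:approx}
Let $\cR g$ be the steady Stokes flow in $\Omega_*$ that equals $g$ on the wall and zero on the bottom, for $g$ of zero flux. The operator $\cR$ preserves smoothness and is bounded from $L^2(\Gamma)$ to $L^2(\Omega_*)$. If $\int_\Gamma\psi\cdot N=0$, then
\[
\cR_\zeta\psi=M^{-1}\cR(M\psi)
\]
has trace $\psi$ on the wall and satisfies $\dv(M\cR_\zeta\psi)=0$.

We first approximate the data. Take $n$ larger than the degree of $\xi$. Let $\zeta_n(0)=P_n\zeta_0$ and $\dot\zeta_n(0)=P_n\zeta_1-c_n(\xi,0)$, where $c_n$ is chosen to make the flux zero. Then $c_n\to0$, and these data converge in $\cB^2\times\cB^0$. By \eqref{compat}, the field $M_0(\bu_0-\cR_{\zeta_0}v_0)$ is solenoidal with zero normal trace. So it is the $L^2$ limit of solenoidal fields $z_n\in C_c^\infty(\Omega_*)$. Put $\bu_n(0)=\cR_{\zeta_n(0)}v_n(0)+M_n(0)^{-1}z_n$. Then $\bu_n(0)\to\bu_0$ in $L^2$, and $E_n(0)\to E(0)$.

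\begin{prop}\label{prop:approx}
For each large $n$ there is a solution of level $n$ with these data on an interval $[0,T_n]$, $0<T_n\le1$. It satisfies \eqref{energy} with equality. Either $T_n=1$ or $\|\zeta_n(T_n)-\zeta_0\|_{\cB^2}=\delta$.
\end{prop}

\begin{proof}
We fix $n$ and drop it from the notation. We use a Galerkin method with Piola-transformed basis functions, as in \cite{LR14}. Let $z^1=z_n,z^2,z^3,\dots$ be smooth fields whose span is dense in the solenoidal subspace of $H^1_0(\Omega_*)$. For $\zeta\in\cK\cap\Ran P_n$ let $\mathcal V_k(\zeta)$ be the space of pairs
\[
(\varphi,\Psi)=(\cR_\zeta\psi+M^{-1}z,\Psi),\qquad z\in\operatorname{span}(z^1,\dots,z^k),
\]
where $\Psi\in\Ran P_n$ and its first three components $\psi$ satisfy $\int\psi\cdot N=0$. Since $\int\xi\cdot N>0$, the flux can be corrected along $\xi$. So $\mathcal V_k(\zeta)$ has a basis $(\varphi_i,\Psi_i)$ that depends smoothly on $\zeta$.

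Write $D_A\varphi=\sym(\nabla\varphi(\nabla A)^{-1})$. We seek $(\bu,\dot\zeta)=\sum_ic_i(t)(\varphi_i,\Psi_i)$ such that, for all $(\varphi,\Psi)\in\mathcal V_k(\zeta(t))$,
\begin{multline}\label{galerkin}
\int_{\Omega_*}\big((J\partial_t\bu-\bff)\cdot\varphi+2\nu JD_A\bu:D_A\varphi\big)\\
+\int_\Gamma\big(\ddot\zeta\cdot\Psi+\beta\Delta\zeta\cdot\Delta\Psi+(S+\bV\cG\dot\zeta)\cdot\cG\Psi\big)=0 .
\end{multline}
This is a smooth system of ordinary differential equations for $(\zeta,c)$, with a positive definite mass matrix.

Since $\bb-\bw$ vanishes on $\partial\Omega_*$, integration by parts gives $-\int\bff\cdot\bu=\frac12\int\partial_tJ|\bu|^2$. Testing with $(\bu,\dot\zeta)$ therefore gives the energy equality. So the solution exists until time $1$, or until $\zeta$ reaches $\partial\cK$. As $\|\dot\zeta\|_{\cB^2}\le C_n$, this time is bounded below independently of $k$.

Next test with $\sum\dot c_i(\varphi_i,\Psi_i)$. This pair differs from $(\partial_t\bu,\ddot\zeta)$ by the time derivative of the basis, which has $H^1$ norm at most $C_n(1+\|\bu\|_{H^1})$, uniformly in $k$. The fields $\bb$ and $\bw$ range over bounded sets of fixed finite-dimensional spaces, so $\|\bff\|_{L^2}\le C_n(1+\|\bu\|_{H^1})$. Hence
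\[
c\big(\|\partial_t\bu\|_{L^2}^2+\|\ddot\zeta\|_{L^2}^2\big)+\nu\frac d{dt}\int_{\Omega_*}J|D_A\bu|^2\le C_n\big(1+\|\bu\|_{H^1}^2\big).
\]
Thus $\bu$ is bounded in $H^1_tL^2\cap L^\infty_tH^1$ and $\zeta$ is bounded in $H^2_t(\Ran P_n)$. These bounds allow us to let $k\to\infty$ along a subsequence for which the existence times converge to some $T_n$. In the limit \eqref{galerkin} holds for all solenoidal $z\in H^1_0$, the energy equality follows by testing, and the alternative for $T_n$ persists.

For almost every $t$, the field $u$ solves a steady Stokes problem in the smooth domain $\Omega(t)$, with an $L^2$ force and smooth boundary values. Elliptic regularity gives $\bu\in L^2_tH^2$ and a pressure $\pi\in L^2_tH^1$ satisfying \eqref{ale1}. Integrating \eqref{galerkin} by parts shows that \eqref{ale2} holds up to a term $c(t)P_n(N,0)$. Testing with $(\xi,0)$ gives $c\in L^2_t$, and we absorb $c$ into the pressure. By (F2), $\cX+\cY+\cQ$ is integrable.
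\end{proof}

\subsection{Uniform estimates}
The energy equality and \eqref{korn} bound $e$ and $\int\cQ_n$ independently of $n$. By \eqref{main},
\begin{equation}\label{unif}
\int_0^{T_n}(\cX_n+\cY_n+\cQ_n)\le C_* .
\end{equation}
Lemma~\ref{lem:mass} then gives, for every $\ep>0$ and every measurable $G\subset[0,T_n]$,
\begin{equation}\label{equi}
\int_G\cL_n\le\ep+C_\ep|G|^{1/2}\qquad\text{for }n\ge n_\ep .
\end{equation}

\begin{prop}
$\liminf_{n\to\infty}T_n>0$.
\end{prop}

\begin{proof}
Suppose that $T_n\to0$ along a subsequence. By \eqref{equi}, $\int_0^{T_n}\cL_n\to0$. Hence $(\bu_n,\dot\zeta_n)(T_n)\rightharpoonup(\bu_0,\zeta_1)$ weakly in $L^2$, and $\zeta_n(T_n)\to\zeta_0$ in $H^1$.

Since $\zeta_n(T_n)\in\cK$, the integrals of $W$ converge, and $J_n(T_n)\to J_0$ boundedly and in measure. The kinetic and bending energies are weakly lower semicontinuous. Therefore $\liminf E_n(T_n)\ge E(0)=\lim E_n(0)$.

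The energy equality now forces $\int_0^{T_n}\cD_n\to0$, and so $\int_0^{T_n}\cQ_n\to0$ by \eqref{korn}. The initial states converge in $\cB^2\times\cB^0$, so $\Phi_{[0,T_n]}\to0$. Thus every term on the right of \eqref{main} tends to zero, and
\[
\|\zeta_n(T_n)-\zeta_0\|_{\cB^2}\le\|P_n\zeta_0-\zeta_0\|_{\cB^2}+\int_0^{T_n}\cY_n\longrightarrow0 .
\]
This contradicts Proposition~\ref{prop:approx}.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}
Fix $T_0>0$ with $T_n\ge T_0$ for large $n$. We work on $[0,T_0]$ and pass to subsequences without comment.

\emph{The geometry.} The states $\zeta_n$ lie in $\cK$ and are bounded in $H^1_tH^1$. So $\zeta_n\to\zeta$ in $C_tH^{7/4}$, with $\zeta(t)\in\cK$. The coefficients $J_n$, $M_n$, $a_n$, their traces, and $N_n$, $S_n$, $\bV_n$ are uniformly bounded. They converge in $C_tL^r$ for every $r<\infty$.

\emph{The velocities.} We have $\bu_n\rightharpoonup\bu$ and $\dot\zeta_n\rightharpoonup\dot\zeta$ in $L^2_tH^1$. By \eqref{unif} and the Aubin--Lions--Simon theorem \cite{Sim}, both converge strongly in $L^2_tL^2$. By \eqref{equi} they also converge weakly in $L^2$ at every time.

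If $\lambda_n$ is the $n$th Dirichlet eigenvalue, then $\|\bb_n-\bu_n\|_{L^2}\le C_*\lambda_n^{-1/2}\cQ_n^{1/2}$. So $\bb_n\to\bu$ strongly in $L^2_tL^2$ and weakly in $L^2_tH^1$. It follows that $\bff_n\to(\nabla\bu)M(\bw-\bu)$ in distributions. Likewise $J_n\partial_t\bu_n=\partial_t(J_n\bu_n)-\dv(M_n\bw_n)\bu_n$ converges to $\partial_t(J\bu)-\partial_tJ\,\bu$.

\emph{The stress.} By \eqref{equi}, the functions $\cL_n$ are uniformly integrable in time. By interpolation with \eqref{unif}, so are the norms of $\pi_n$ and $\nabla\bu_n$ in $W^{7/10,5/3}(\Omega_*)$. A bounded, uniformly integrable sequence in $L^1(0,T_0;Y)$ is weakly relatively compact when $Y$ is reflexive \cite[Ch.~IV]{DU}. Hence $\pi_n$ and $\nabla\bu_n$ converge weakly in $L^1_tW^{7/10,5/3}$. Since $\frac7{10}>\frac35$, their traces converge weakly in $L^1_tL^{5/3}(\Gamma)$. Together with the convergence of the coefficients, this gives $F_n\rightharpoonup F$ in $L^1_tL^1(\Gamma)$, where $F$ is the traction of the limit.

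We can now pass to the limit in every term of \eqref{ale1} and \eqref{ale2}. The same compactness theorem shows that $\partial_t\bu_n$ and $\ddot\zeta_n$ converge weakly in $L^1_t(H^1)^*$ and $L^1_tH^{-1/2}$. By (F4), the norms that make up $\cX$ and $\cY$ are convex and lower semicontinuous on the reflexive spaces just used. Mazur's lemma and Fatou's lemma therefore give $\int_0^{T_0}(\cX+\cY)<\infty$.

So the limit is a solution of level $\infty$ with the prescribed data. The inequality \eqref{energy} follows at every time from weak lower semicontinuity. We have constructed a weak solution on $[0,T_0]$.

\subsection{Proof of Theorem \ref{thm:exist}}
By Zorn's lemma, the solution just constructed has a maximal extension.

At any time at which a weak solution is defined, its state is again an admissible initial datum. Indeed, \eqref{compat} follows from \eqref{flux} by continuity. A solution started from that state can be appended to the original one. The equations hold across the junction, because $u$ and $\dot\zeta$ are weakly continuous, and the energy inequalities add. Hence a maximal solution is defined on a half-open interval $[0,T^*)$.

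Suppose that $T^*<\infty$ and $\zeta(t)\to\bar\zeta\in\cA$ in $\cB^2$. Use the construction of Section~\ref{sec:ale} centered at $\bar\zeta$. Then $\zeta(t)\in\cK$ on some interval $[t_1,T^*)$, on which \eqref{energy} bounds $e$ and $\int\cD$. By \eqref{korn} and \eqref{main}, $\int_{t_1}^{T^*}(\cX+\cY)<\infty$.

Hence, as $t\uparrow T^*$, $\dot\zeta(t)$ converges in $\cB^0$, and $\bu(t)$ converges in $\cF^0$ and weakly in $L^2$. The energy inequality persists at $T^*$ by lower semicontinuity. The solution thus extends to $[0,T^*]$, which contradicts maximality. \qed

\subsection{Proof of Theorem \ref{thm:global}}
Take $\bar\zeta=\zeta_*=\zeta_e$, and write $C$ for all constants. Let $\langle\eta\rangle$ be the mean of $\eta$ over $\Gamma$, and put
\[
\zeta^\circ=\zeta-\zeta_e-(\langle\eta\rangle,0),\qquad
\cM(T)=\sup_{t\le T}\big(\|\zeta^\circ\|_{\cB^2}+\|\dot\zeta\|_{\cB^0}\big).
\]
The function $\cM$ is continuous and $\cM(0)\le C\ep_0$. Let $T<T^*$ satisfy $\cM=\cM(T)\le\delta_1$, where $\delta_1$ is small. We show that then $\cM\le C\ep_0$.

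\emph{Step 1: energy bounds.} Expand $W$ around $\cG\zeta_e$. The linear term integrates to zero, and the cubic remainder is at most $C\delta_1\|\zeta^\circ\|_{H^1}^2$. So \eqref{stable} and \eqref{energy} give, on $[0,T]$,
\begin{equation}\label{lowE}
\|u\|_{L^2}+\|\dot\zeta\|_{L^2}+\|\zeta^\circ\|_{H^1}+\|\beta\Delta\zeta\|_{L^2}+\Big(\int_0^T\cD\Big)^{1/2}\le C\ep_0 .
\end{equation}
The volume $|\Omega(t)|=\int_\Gamma(1+\eta_3)N_3=1+\langle\eta_3\rangle+O(\|\nabla\eta\|_{L^2}^2)$ is conserved. Hence $|\langle\eta_3\rangle|\le C\ep_0$. The horizontal mean of $\eta$ changes by at most $C\ep_0$ in unit time, and the system is invariant under horizontal translations. So on each interval $I\subset[0,T]$ with $|I|\le1$ we may translate the solution so that $\zeta(I)\subset\cK$.

On such an interval $\cS_0+\Phi_I\le C\cM$, $\cS_1\le C\ep_0$ and $\int_I\cQ\le C\ep_0^2$. Therefore \eqref{main} and \eqref{main2} give, for every $\ep>0$,
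\begin{equation}\label{unit}
\int_I\cY\le C(\cM+\ep_0),\qquad \int_I\cX\le\ep\cM+C_\ep\ep_0 .
\end{equation}

\emph{Step 2: damping of high frequencies.} Let
\[
L_V=\cG^*\bV(\cG\zeta_e)\cG,\qquad L_W=\beta\Delta^2+\cG^*\partial^2W(\cG\zeta_e)\cG .
\]
These are symmetric operators with constant coefficients. We have $\ddot\zeta+L_V\dot\zeta+L_W\zeta^\circ=h$, where $\|h\|_{\cB^0}\le C\cX+C\cM(\cM+\cY)$ by (F1).

Let $\zeta_j=\Delta_j\zeta^\circ$ and $V_j=\Delta_j\dot\zeta$. For $j\ge j_0$, the Legendre--Hadamard condition and \eqref{stable} show that every block $f_j$ satisfies
\[
\langle L_Vf_j,f_j\rangle\approx4^j\|f_j\|^2,\qquad c4^j\|f_j\|^2\le\langle L_Wf_j,f_j\rangle\le C16^j\|f_j\|^2 .
\]
For small $\kappa>0$ the quantity
\[
G_j^2=\|V_j\|^2+\langle L_W\zeta_j,\zeta_j\rangle+\kappa4^j\big(\langle L_V\zeta_j,\zeta_j\rangle+2\langle V_j,\zeta_j\rangle\big)
\]
is therefore equivalent to $\|V_j\|^2+16^j\|\zeta_j\|^2$. Moreover
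\[
\frac12\frac d{dt}G_j^2=-\langle L_VV_j,V_j\rangle+\kappa4^j\|V_j\|^2-\kappa4^j\langle L_W\zeta_j,\zeta_j\rangle+\langle\Delta_jh,V_j+\kappa4^j\zeta_j\rangle .
\]
Hence $\dot G_j+cG_j\le C\|\Delta_jh\|$, with $c>0$ independent of $j$.

\emph{Step 3: conclusion.} Sum over $j\ge j_0$, and bound the lower frequencies by \eqref{lowE}. With \eqref{unit} we obtain
\[
\cM\le C\ep_0+C\sup_{I}\int_I\|h\|_{\cB^0}\le C_\ep\ep_0+C(\ep+\delta_1+\ep_0)\cM .
\]
Fixing $\ep$ and $\delta_1$ small gives $\cM\le C\ep_0$. If $C\ep_0<\delta_1$, continuity shows that this bound holds for all $T<T^*$.

If $T^*$ were finite, \eqref{unit} would give $\int_0^{T^*}\|\dot\zeta\|_{\cB^2}<\infty$. Then $\zeta(t)$ would converge in $\cB^2$ to a horizontal translate of a state in $\cK$, and such a state is admissible. This contradicts Theorem~\ref{thm:exist}. \qed

\begin{thebibliography}{99}

\bibitem{Ant05} S.~S. Antman. \emph{Nonlinear Problems of Elasticity}. Second edition, Springer, 2005.

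\bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BKS} B.~Bene\v sov\'a, M.~Kampschulte and S.~Schwarzacher. A variational approach to hyperbolic evolutions and fluid-structure interactions. \emph{J. Eur. Math. Soc.} 26 (2024), 4615--4697.

\bibitem{Bre} D.~Breit. Partial boundary regularity for the Navier--Stokes equations in time-dependent domains. arXiv:2305.02602.

\bibitem{BG} D.~Breit and A.~Gaudin. Optimal regularity results for the Stokes--Dirichlet problem. arXiv:2511.19091.

\bibitem{BMSS} D.~Breit, P.~R. Mensah, S.~Schwarzacher and P.~Su. Well-posedness theorems in fluid-structure interaction: perfectly elastic shells. arXiv:2605.14357.

\bibitem{BCGTQ} M.~Buka\v c, S.~\v Cani\'c, R.~Glowinski, J.~Tamba\v ca and A.~Quaini. Fluid-structure interaction in blood flow capturing non-zero longitudinal structure displacement. \emph{J. Comput. Phys.} 235 (2013), 515--541.

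\bibitem{BKLM} M.~Bukal, I.~Kukavica, L.~Li and B.~Muha. A global existence result on weak solutions for the 3D Navier--Stokes-plate system with no contact. \emph{J. Nonlinear Sci.} 36 (2026), Paper No.~60.

\bibitem{CGM20} S.~\v Cani\'c, M.~Gali\'c and B.~Muha. Analysis of a 3D nonlinear, moving boundary problem describing fluid-mesh-shell interaction. \emph{Trans. Amer. Math. Soc.} 373 (2020), 6621--6681.

\bibitem{CMT} S.~\v Cani\'c, B.~Muha and K.~Tawri. Existence and regularity results for a nonlinear fluid-structure interaction problem with three-dimensional structural displacement. arXiv:2409.06939.

\bibitem{CGN} P.~Causin, J.-F. Gerbeau and F.~Nobile. Added-mass effect in the design of partitioned algorithms for fluid-structure problems. \emph{Comput. Methods Appl. Mech. Engrg.} 194 (2005), 4506--4527.

\bibitem{CDEG} A.~Chambolle, B.~Desjardins, M.~J. Esteban and C.~Grandmont. Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. \emph{J. Math. Fluid Mech.} 7 (2005), 368--404.

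\bibitem{CS10} C.~H.~A. Cheng and S.~Shkoller. The interaction of the 3D Navier--Stokes equations with a moving nonlinear Koiter elastic shell. \emph{SIAM J. Math. Anal.} 42 (2010), 1094--1155.

\bibitem{Cos} M.~Costabel. Boundary integral operators on Lipschitz domains: elementary results. \emph{SIAM J. Math. Anal.} 19 (1988), 613--626.

\bibitem{Dan07} R.~Danchin. Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density. \emph{Comm. Partial Differential Equations} 32 (2007), 1373--1397.

\bibitem{DM12} R.~Danchin and P.~B. Mucha. A Lagrangian approach for the incompressible Navier--Stokes equations with variable density. \emph{Comm. Pure Appl. Math.} 65 (2012), 1458--1480.

\bibitem{DM15} R.~Danchin and P.~B. Mucha. \emph{Critical functional framework and maximal regularity in action on systems of incompressible flows}. M\'em. Soc. Math. Fr. 143, 2015.

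\bibitem{DU} J.~Diestel and J.~J. Uhl. \emph{Vector Measures}. American Mathematical Society, 1977.

\bibitem{FGT} C.~Foia\c s, C.~Guillop\'e and R.~Temam. New a priori estimates for Navier--Stokes equations in dimension 3. \emph{Comm. Partial Differential Equations} 6 (1981), 329--359.

\bibitem{G08} C.~Grandmont. Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. \emph{SIAM J. Math. Anal.} 40 (2008), 716--737.

\bibitem{GNW} A.~E. Green, P.~M. Naghdi and W.~L. Wainwright. A general theory of a Cosserat surface. \emph{Arch. Rational Mech. Anal.} 20 (1965), 287--308.

\bibitem{JK} D.~Jerison and C.~Kenig. The Neumann problem on Lipschitz domains. \emph{Bull. Amer. Math. Soc.} 4 (1981), 203--207.

\bibitem{KSS23} M.~Kampschulte, S.~Schwarzacher and G.~Sperone. Unrestricted deformations of thin elastic structures interacting with fluids. \emph{J. Math. Pures Appl.} 173 (2023), 96--148.

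\bibitem{LR14} D.~Lengeler and M.~R\r u\v zi\v cka. Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell. \emph{Arch. Ration. Mech. Anal.} 211 (2014), 205--255.

\bibitem{MC13} B.~Muha and S.~\v Cani\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem modeling the flow of an incompressible, viscous fluid in a cylinder with deformable walls. \emph{Arch. Ration. Mech. Anal.} 207 (2013), 919--968.

\bibitem{MS22} B.~Muha and S.~Schwarzacher. Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022), 1369--1412.

\bibitem{Sim} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Tri} H.~Triebel. Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers. \emph{Rev. Mat. Complut.} 15 (2002), 475--524.

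\end{thebibliography}

\end{document}
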